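\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\ind{\mathbf{1}}
\def\var{{\rm Var}}
\def\bi{\boldsymbol{i}}
\def\bj{\boldsymbol{j}}
\def\br{\boldsymbol{r}}
\def\bs{\boldsymbol{s}}
\def\toP{\stackrel{P}{\to}}

\begin{document}

\title{A short proof of bootstrap validity for weighted U-statistics\\ under data heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Qian (2018) established asymptotic normality, and consistency of Efron's bootstrap variance estimator, for weighted U-statistics with asymmetric kernels and weights and with independent, non-identically distributed data. We derive both theorems from one elementary estimate, the Efron--Stein inequality for the statistic minus its linear part. The estimate applies equally under the true and the empirical measure, so the loss of degeneracy under resampling needs no separate analysis. The proof removes two hypotheses from the bootstrap theorem. It also gives consistency of the bootstrap distribution, which had been left open. We make explicit a convention on repeated indices that the original proof uses, and show by example that the theorem needs it.
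\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\ldots,X_n$ be independent random elements of a measurable space, with possibly different laws $P_1,\ldots,P_n$. Our object is the weighted U-statistic of fixed degree $m$,
\begin{equation}\label{eq:U}
U_n=\frac{(n-m)!}{n!}\sum_{i_1,\ldots,i_m\ \rm distinct}a(i_1,\ldots,i_m)\,h(X_{i_1},\ldots,X_{i_m}).
\end{equation}
The laws, the weight $a$ and the kernel $h$ may all change with $n$, and no symmetry is imposed. Examples include Kendall's tau and the average-precision (AP) correlation of \citet{yilmaz}.

For unweighted statistics, asymptotic normality goes back to \citet{hoeffding}. Validity of the bootstrap of \citet{efron} for i.i.d.\ data is due to \citet{bickel} and \citet{arcones}. \citet{hq} treated \eqref{eq:U} in full generality. They proved a central limit theorem and, as their central result, consistency of the bootstrap variance under bounds on the heterogeneity.

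Their proof, the only one we know, starts from Hoeffding's decomposition. Its remainder has a kernel with $m+2$ terms, which is degenerate under the true laws but not under the empirical measure. They therefore expand the bootstrap second moment and the squared bootstrap mean of the remainder separately, and track the cancellations among products of these terms.

We avoid this calculation. The Efron--Stein inequality involves only those terms that contain a given observation, and \emph{only two of the $m+2$ terms do}. It also needs no centering, so the bootstrap mean never appears. What remains is a product of two differences, which the heterogeneity hypothesis bounds directly. Appendix~\ref{sec:proofs} contains complete proofs of both theorems, including a proof of the inequality.

\subsection{Other related work}

The variance inequality is due to \citet{es} and \citet{steele}. The form we use and its martingale proof are standard; see \citet[Theorem 3.1]{blm}. Controlling a nonlinear remainder by leave-one-out differences is familiar from normal approximation \citep{chenshao}, and the inequality has been applied to bootstrap variances in other models, for instance by \citet{liang}. From \citet{hq} we keep the linear part, the sorting of pairs of index vectors by their overlap, and the observation that resampled indices rarely collide.

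\citet{liu} studied the bootstrap of heterogeneous sample means. More recently, \citet{cd} gave bootstrap bounds for norms of unweighted, symmetric, Hilbert-valued U-statistics of heterogeneous data, and \citet{bj} treated generalized U-statistics with i.i.d.\ inputs. Both works rely on Hoeffding-type decompositions.

\subsection{Notation}

Write $[n]=\{1,\ldots,n\}$, with $n\ge 2m$, and let $I_n^m$ be the set of vectors in $[n]^m$ with distinct entries. The symbols $\bi,\bj$ always range over $I_n^m$. In set operations a vector stands for the set of its entries. For $x=(x_1,\ldots,x_n)$ and $\br\in[n]^m$, put $x_{\br}=(x_{r_1},\ldots,x_{r_m})$. Constants denoted by $C$ depend only on $m$.

The bootstrap sample $X^*$ is given by $X_k^*=X_{J_k}$, where the labels $J=(J_1,\ldots,J_n)$ are i.i.d.\ uniform on $[n]$ and independent of $X=(X_1,\ldots,X_n)$. The symbols $P^*$, $E^*$ and $\var^*$ refer to conditioning on $X$.

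\subsection{Structure of the manuscript}

Section~\ref{sec:main} states the two theorems and the lemma behind them. Section~\ref{sec:app} treats the two rank correlations, and Section~\ref{sec:disc} concludes. The theorems are proved in Appendix~\ref{sec:proofs}. Appendix~\ref{sec:further} proves the remaining statements and is not needed for the theorems.

\section{Main results}\label{sec:main}

Put $w_{\bi}=a(\bi)(n-m)!/n!$ and $U(x)=\sum_{\bi}w_{\bi}h(x_{\bi})$. Then $U_n=U(X)$, and its bootstrap version is $U_n^*=U(X^*)$. Let $\theta(\bi)=Eh(X_{\bi})$. For $k=i_p\in\bi$, define
\[
f_{\bi,k}(z)=\int h(y_1,\ldots,y_{p-1},z,y_{p+1},\ldots,y_m)\prod_{l\ne p}dP_{i_l}(y_l),
\]
so that $f_{\bi,k}(X_k)=E\{h(X_{\bi})\mid X_k\}$. The linear part of $U$ is
\begin{equation}\label{eq:L}
L(x)=\frac1n\sum_{k=1}^nh_{1,k}(x_k),\qquad h_{1,k}(z)=n\sum_{\bi\ni k}w_{\bi}\{f_{\bi,k}(z)-\theta(\bi)\}.
\end{equation}
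These $h_{1,k}$ are the functions of the same name in \citet{hq}. Write $\sigma_n^2=\var(U_n)$ and $V(n)=\var\{L(X)\}$; the latter is assumed positive.

Consider the $d$-tuples $(\bi^{(1)},\ldots,\bi^{(d)})$ of elements of $I_n^m$ that have at least $q$ indices common to all $d$ vectors. Let $A_{d,q}(n)$ be the average of $|a(\bi^{(1)})\cdots a(\bi^{(d)})|$ over these tuples, or zero if there are none. Let $S_{d,q}$ be the sum of $|w_{\bi^{(1)}}\cdots w_{\bi^{(d)}}|$ over them. There are at most $Cn^{q+d(m-q)}$ such tuples for $d\le3$, so
\begin{equation}\label{eq:S}
S_{2,1}\le Cn^{-1}A_{2,1}(n),\qquad S_{2,2}\le Cn^{-2}A_{2,2}(n),\qquad S_{3,1}\le Cn^{-2}A_{3,1}(n).
\end{equation}

\begin{theorem}[Asymptotic normality]\label{thm:clt}
Suppose that $\max_{\bi\in I_n^m}E\{h(X_{\bi})^4\}\le M(n)<\infty$ and
\begin{equation}\label{eq:c1}
n^{-2}V(n)^{-1}A_{2,2}(n)M(n)^{1/2}\to0.
\end{equation}
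Then $\sigma_n^2/V(n)\to1$. If also
\begin{equation}\label{eq:c2}
n^{-2}V(n)^{-3/2}A_{3,1}(n)M(n)^{3/4}\to0,
\end{equation}
then $(U_n-EU_n)/\sigma_n$ converges in distribution to $N(0,1)$.
\end{theorem}

The next lemma replaces Hoeffding's decomposition. It holds for any independent inputs, whatever their laws. For $k\in\bi$, define
\[
\Delta_{\bi,k}(x)=h(x_{\bi})-f_{\bi,k}(x_k).
\]

\begin{lemma}[Efron--Stein bound for the remainder]\label{lem:es}
Let $Y=(Y_1,\ldots,Y_n)$ have independent coordinates, with every $h(Y_{\bi})$ and $f_{\bi,k}(Y_k)$ square integrable. Then
\begin{equation}\label{eq:es}
\var\{U(Y)-L(Y)\}\le\sum_{\bi,\bj}\ \sum_{k\in\bi\cap\bj}w_{\bi}w_{\bj}\,E\{\Delta_{\bi,k}(Y)\Delta_{\bj,k}(Y)\}.
\end{equation}
This remains true if arbitrary measurable functions are used as the $f_{\bi,k}$.
\end{lemma}

Taking $Y=X$ leads to Theorem~\ref{thm:clt}, and taking $Y=X^*$ leads to the bootstrap theorem. To state the latter, we need the heterogeneity measure of \citet{hq},
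\begin{equation}\label{eq:M2}
M_2(n)=\max\big|E[\{h(X_{\br})-h(X_{\br'})\}h(X_{\bs})]\big|.
\end{equation}
The maximum is over $\br,\br',\bs\in I_n^m$ such that $\br\cap\bs=\br'\cap\bs$ is a single index, which occupies the same position in $\br$ and $\br'$.

\begin{theorem}[Consistency of the bootstrap variance]\label{thm:boot}
Let $M(n)$ be as in Theorem~\ref{thm:clt}, and suppose that \eqref{eq:c1} and the following conditions hold.
\begin{enumerate}
\item[(i)] Second moments, with repeated indices allowed: there is $B<\infty$ such that, for all large $n$,
\[
E\{h(X_{\br})^2\}\le B\quad(\br\in[n]^m),\qquad E\{f_{\bi,k}(X_t)^2\}\le B\quad(\bi\in I_n^m,\ k\in\bi,\ t\in[n]).
\]
\item[(ii)] Heterogeneity:
\begin{gather}
\frac1n\sum_{k=1}^n\sum_{t=1}^n\Big\{\frac{h_{1,k}(X_t)}{n\sigma_n}\Big\}^2\toP1,\qquad
\frac1{n^2}\sum_{k=1}^n\Big\{\sum_{t=1}^n\frac{h_{1,k}(X_t)}{n\sigma_n}\Big\}^2\toP0,\label{eq:homo}\\
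n^{-1}\sigma_n^{-2}A_{2,1}(n)\{M_2(n)+n^{-1}\}\to0.\label{eq:c3}
\end{gather}
\end{enumerate}
Then $|\var^*(\sigma_n^{-1}U_n^*)-\var(\sigma_n^{-1}U_n)|\toP0$.
\end{theorem}

\begin{remark}
\citet{hq} make two further assumptions. One is \eqref{eq:c2}. The other is that \eqref{eq:c3} holds with $M_1(n)^2$ added inside the braces, where $M_1(n)=\max_{\bi,\bj}|\theta(\bi)-\theta(\bj)|$. Neither is needed here.
\end{remark}

\begin{remark}\label{rem:reading}
\citet{hq} display only the first bound in (i). They deduce the second by Jensen's inequality, in proving part (iii) of the first lemma of their Appendix C. When $t\in\bi\setminus\{k\}$, that deduction reads the repeated index $t$ as an independent copy of $X_t$. With the convention used in their proof, their hypotheses thus imply ours, and Theorem~\ref{thm:boot} contains their theorem.

The convention makes no difference for uniformly bounded kernels or for i.i.d.\ data. In general it cannot be dispensed with. If a repeated index only ever denotes the same observation, the original statement is false, as the next example shows.
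\end{remark}

\begin{example}\label{ex}
Let $X_k=(k,Z_k)$, where the $Z_k$ are independent centered Gaussians with variance $1$ for odd $k$ and $7$ for even $k$. Take $m=2$, $a(k,l)=\ind(k\text{ odd})$, and
\[
h\{(k,z),(l,z')\}=z\Big\{1-\frac{n-1}{2}\ind(k=l,\ z\ne z')\Big\}.
\]
Then $M_1(n)=0$, and every hypothesis of Theorems~\ref{thm:clt} and~\ref{thm:boot} holds except the second bound in (i). Yet $\var^*(U_n^*)/\sigma_n^2\toP4$.
\end{example}

The same proof gives a correct statement under that narrower reading. It also gives consistency of the bootstrap distribution, a question raised in Section 4 of \citet{hq}.

\begin{corollary}\label{cor:dist}
(a) The second bound in (i) can be omitted from Theorem~\ref{thm:boot} if, in computing $h_{1,k}(X_t)$ for \eqref{eq:homo}, one replaces $f_{\bi,k}(X_t)$ by $f_{\bi,k}(X_t)\ind(t\notin\bi)$.

(b) Under the hypotheses of Theorem~\ref{thm:boot} and \eqref{eq:c2},
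\[
\sup_{u\in\mathbb R}\big|P^*(U_n^*-E^*U_n^*\le u)-P(U_n-EU_n\le u)\big|\toP0.
\]
\end{corollary}

\section{Application}\label{sec:app}

Up to affine transformations, Kendall's tau and the AP correlation are the statistics \eqref{eq:U} with $m=2$, kernel $h(x,y)=\ind(y>x)$, and respective weights
\[
a^{\rm Ken}(k,l)=\ind(l<k),\qquad a^{\rm AP}(k,l)=\frac{n\ind(l<k)}{k-1}\quad(0/0:=0).
\]
\citet{hq} obtained consistency of the bootstrap variance when certain comparison probabilities, such as $P(X_k>X_l)$, agree up to polynomially small errors. Measuring heterogeneity in the Kolmogorov distance gives an alternative condition that involves no rate.

\begin{corollary}[Bootstrap for the two rank correlations]\label{cor:rank}
Let the $X_k$ have continuous distribution functions $F_k$, with $\epsilon_n:=\max_{k,l}\|F_k-F_l\|_\infty\to0$. Then the conclusions of Theorems~\ref{thm:clt} and~\ref{thm:boot} and of Corollary~\ref{cor:dist}(b) hold for both statistics.
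\end{corollary}

For instance, if $X_k\sim N(\mu_k,1)$, it suffices that $\max_{k,l}|\mu_k-\mu_l|\to0$, however slowly.

\section{Discussion}\label{sec:disc}

The proof separates the roles of the hypotheses. Condition \eqref{eq:homo} says that the bootstrap recovers the variance of the linear part. Conditions \eqref{eq:c1} and \eqref{eq:c3} control the remainder, through the finite-sample bound \eqref{eq:key} below. The means $\theta(\bi)$ enter the remainder only as an additive constant, which explains why $M_1(n)$ plays no part. Lemma~\ref{lem:es} relies on independence, and we make no claim about dependent data.

\appendix

\section{Proofs of main results}\label{sec:proofs}

We abbreviate $M=M(n)$ and $M_2=M_2(n)$.

\subsection{Proof of Theorem \ref{thm:clt}}

Apply Lemma~\ref{lem:es} with $Y=X$. Since $\Delta_{\bi,k}(X)=h(X_{\bi})-E\{h(X_{\bi})\mid X_k\}$, this variable has mean zero given $X_k$ and second moment at most $M^{1/2}$. If $\bi\cap\bj=\{k\}$, the two factors in \eqref{eq:es} are independent given $X_k$, and the term vanishes. For the other terms, the Cauchy--Schwarz inequality, \eqref{eq:S} and \eqref{eq:c1} give
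\begin{equation}\label{eq:rem}
\var\{U_n-L(X)\}\le mS_{2,2}M^{1/2}=o\{V(n)\}.
\end{equation}
Hence $\sigma_n^2/V(n)\to1$, by the triangle inequality for standard deviations.

The summands of $L(X)$ are independent and centered. By the inequalities of Minkowski and Jensen, followed by \eqref{eq:S} and \eqref{eq:c2},
\begin{equation}\label{eq:lyap}
\sum_kE\Big|\frac{h_{1,k}(X_k)}{n}\Big|^3\le\sum_k\Big(2M^{1/4}\sum_{\bi\ni k}|w_{\bi}|\Big)^3\le8mS_{3,1}M^{3/4}=o\{V(n)^{3/2}\}.
\end{equation}
Lyapunov's theorem shows that $L(X)/V(n)^{1/2}$ is asymptotically $N(0,1)$. By \eqref{eq:rem} and Slutsky's theorem, so is $(U_n-EU_n)/\sigma_n$. \qed

\subsection{Proof of Lemma \ref{lem:es}}

Up to an additive constant, $U(Y)-L(Y)$ equals
\[
R=\sum_{\bi}w_{\bi}\Big\{h(Y_{\bi})-\sum_{l\in\bi}f_{\bi,l}(Y_l)\Big\}.
\]
The terms that contain $Y_k$ add up to $D_k=\sum_{\bi\ni k}w_{\bi}\Delta_{\bi,k}(Y)$. Let $E_k=E(\,\cdot\mid Y_1,\ldots,Y_k)$. Since $R-D_k$ does not involve $Y_k$, independence gives $(E_k-E_{k-1})R=(E_k-E_{k-1})D_k$. The operators $E_k-E_{k-1}$ are orthogonal projections of $L^2$ with mutually orthogonal ranges. Therefore
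\[
\var(R)=\sum_kE\big[\{(E_k-E_{k-1})D_k\}^2\big]\le\sum_kE(D_k^2).
\]
Expanding the squares yields \eqref{eq:es}. \qed

\subsection{Proof of Theorem \ref{thm:boot}}\label{sec:bootproof}

We first show that
\begin{equation}\label{eq:key}
E\big[\var^*\{U_n^*-L(X^*)\}\big]\le4mS_{2,2}M^{1/2}+S_{2,1}\big(2M_2+24m^3B/n\big).
\end{equation}
Apply Lemma~\ref{lem:es} to $Y=X^*$ conditionally on $X$, and take expectations. It remains to bound $E\{\Delta_{\bi,k}(X^*)\Delta_{\bj,k}(X^*)\}$ for fixed $\bi,\bj$ and $k\in\bi\cap\bj$.

To do so, condition on the labels $J$. Write $t=J_k$, $\br=J_{\bi}$ and $\bs=J_{\bj}$. With these held fixed, the conditional expectation is
\[
e=E\big[\{h(X_{\br})-f_{\bi,k}(X_t)\}\{h(X_{\bs})-f_{\bj,k}(X_t)\}\big].
\]
Call $J$ \emph{good} if the labels $J_l$, $l\in\bi\cup\bj$, are distinct and lie outside $\bi\cup\bj$. By a union bound, this fails with probability at most $\{\binom{2m}{2}+(2m)^2\}/n\le6m^2/n$. Condition (i) always gives $|e|\le4B$. So the labels that are not good contribute at most $24m^2B/n$.

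Suppose that $J$ is good. Let $\br',\bs'$ be obtained from $\bi,\bj$ by replacing $k$ with $t$. Then $\br,\br',\bs,\bs'\in I_n^m$, and
\[
f_{\bi,k}(X_t)=E\{h(X_{\br'})\mid X_t\},\qquad f_{\bj,k}(X_t)=E\{h(X_{\bs'})\mid X_t\}.
\]
Thus $|e|\le4M^{1/2}$, which is the bound we use when $\bi$ and $\bj$ share two or more indices. If $\bi\cap\bj=\{k\}$, any two of $\br,\br',\bs,\bs'$ meet only in $t$. The four kernel values are then independent given $X_t$, so
\[
e=E\big[\{h(X_{\br})-h(X_{\br'})\}\{h(X_{\bs})-h(X_{\bs'})\}\big].
\]
Since $t$ has the same position in $\br$ and $\br'$, definition \eqref{eq:M2} gives $|e|\le2M_2$. Summing over $\bi,\bj$ and the at most $m$ values of $k$ proves \eqref{eq:key}.

By \eqref{eq:S}, \eqref{eq:c1}, \eqref{eq:c3} and $\sigma_n^2/V(n)\to1$, the right side of \eqref{eq:key} is $o(\sigma_n^2)$. Markov's inequality gives $\var^*\{U_n^*-L(X^*)\}/\sigma_n^2\toP0$. On the other hand, $L(X^*)$ is a sum of conditionally independent terms, so \eqref{eq:homo} gives
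\[
\frac{\var^*\{L(X^*)\}}{\sigma_n^2}=\frac1{n^2\sigma_n^2}\sum_k\Big[\frac1n\sum_th_{1,k}(X_t)^2-\Big\{\frac1n\sum_th_{1,k}(X_t)\Big\}^2\Big]\toP1.
\]
The triangle inequality for conditional standard deviations now yields $\var^*(U_n^*)/\sigma_n^2\toP1$. \qed

\section{Proofs of the remaining results}\label{sec:further}

\subsection{Verification of Example \ref{ex}}

For all $k,l$, equal or not, $h(X_k,X_l)=Z_k$. So the first bound in (i) holds, $M(n)$ can be taken constant, and $M_1(n)=0$. In \eqref{eq:M2}, the difference $h(X_{\br})-h(X_{\br'})$ is either zero, or centered and independent of $X_{\bs}$. Hence $M_2(n)=0$. Because the $Z_l$ are centered and have no atoms,
\[
f_{(k,l),k}(X_t)=Z_t\Big\{1-\frac{n-1}2\ind(l=t)\Big\},\qquad f_{(l,k),k}(X_t)=0.
\]
It follows that $h_{1,k}(X_t)=\ind(k\text{ odd})Z_t\{1+\ind(t=k)\}/2$.

Thus $U_n=L(X)=n^{-1}\sum_{k\text{ odd}}Z_k$ and $\sigma_n^2=V(n)=\lceil n/2\rceil/n^2$. Since every $A_{d,q}(n)\le1$, conditions \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3} hold. The first expression in \eqref{eq:homo} is $(4n)^{-1}\sum_tZ_t^2+O_P(n^{-1})\toP1$, and the second is $O_P(n^{-1})$. However, $U_n^*=n^{-1}\sum_{k\text{ odd}}Z_{J_k}$. So $\var^*(U_n^*)/\sigma_n^2$ is the empirical variance of $Z_1,\ldots,Z_n$, which tends to $4$ in probability. \qed

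\subsection{Proof of Corollary \ref{cor:dist}}

(a) Up to a constant, the modified linear part is $\sum_k\xi_k$, where
\[
\xi_k=\sum_{\bi\ni k}w_{\bi}f_{\bi,k}(X_{J_k})\ind(J_k\notin\bi).
\]
Given $X$, apply Lemma~\ref{lem:es} to $Y=J$, with kernel $\br\mapsto h(X_{\br})$ and functions $t\mapsto f_{\bi,k}(X_t)\ind(t\notin\bi)$. For good labels the indicators equal one, so the bounds on $e$ in Section~\ref{sec:bootproof} are unchanged. For $t\notin\bi$, the variable $f_{\bi,k}(X_t)$ is a conditional expectation of some $h(X_{\br'})$ with $\br'\in I_n^m$. So $|e|\le4B$ now follows from the first bound in (i) alone. Hence \eqref{eq:key} holds with $\sum_k\xi_k$ in place of $L(X^*)$, and
\begin{equation}\label{eq:trim}
\var^*\Big(U_n^*-\sum_k\xi_k\Big)=o_P(\sigma_n^2).
\end{equation}
This did not use \eqref{eq:homo}. The last paragraph of Section~\ref{sec:bootproof} completes the proof.

(b) Theorem~\ref{thm:boot} and \eqref{eq:trim} give $\var^*(\sum_k\xi_k)/\sigma_n^2\toP1$. The conditional expectation representation in (a) gives $E|\xi_k|^3\le M^{3/4}(\sum_{\bi\ni k}|w_{\bi}|)^3$. As in \eqref{eq:lyap},
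\[
E\sum_kE^*|\xi_k-E^*\xi_k|^3\le8mS_{3,1}M^{3/4}=o(\sigma_n^3).
\]
The Berry--Esseen theorem bounds the Kolmogorov distance from a standardized independent sum to $N(0,1)$ by an absolute constant times the sum of the third absolute central moments of its terms. Apply it to $\sum_k\xi_k$ under $P^*$, and then use \eqref{eq:trim} and Chebyshev's inequality. The conditional law of $(U_n^*-E^*U_n^*)/\sigma_n$ is then at Kolmogorov distance $o_P(1)$ from $N(0,1)$. By Theorem~\ref{thm:clt}, the law of $(U_n-EU_n)/\sigma_n$ is at distance $o(1)$ from the same limit. \qed

\subsection{Proof of Corollary \ref{cor:rank}}

Take $M(n)=B=1$. Here $f_{(l,k),k}=F_l$ and $f_{(k,l),k}=1-F_l$. Conditioning on the shared observation in \eqref{eq:M2} therefore gives $M_2(n)\le\epsilon_n$.

Put $g=F_1-1/2$. For monotone $\varphi:\mathbb R\to[0,1]$ we have $|E\varphi(X_k)-E\varphi(X_1)|\le\epsilon_n$. Hence, uniformly in the indices, $\theta(k,l)=1/2+O(\epsilon_n)$, $Eg(X_k)=O(\epsilon_n)$ and $E\{g(X_k)^2\}=1/12+O(\epsilon_n)$. Consequently,
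\begin{equation}\label{eq:rank}
h_{1,k}=(\alpha_k-\beta_k)g+O\{\epsilon_n(\alpha_k+\beta_k)\},\qquad
\alpha_k=\sum_{l\ne k}\frac{a(l,k)}{n-1},\quad\beta_k=\sum_{l\ne k}\frac{a(k,l)}{n-1}.
\end{equation}
For Kendall's tau, $(\alpha_k,\beta_k)=(n-k,k-1)/(n-1)$. For the AP correlation, $(\alpha_k,\beta_k)=\frac n{n-1}\big(\sum_{l=k}^{n-1}l^{-1},\ind(k>1)\big)$. In both cases $\alpha_k+\beta_k\le C\{1+\log(n/k)\}$, and $\beta_k-\alpha_k\ge1/3$ for $k\ge3n/4$. Thus $Q=\sum_k(\alpha_k-\beta_k)^2$ is of exact order $n$, and
\[
A_{d,1}(n)\le\frac Cn\sum_k(\alpha_k+\beta_k)^d=O(1)\quad(d=2,3),\qquad A_{2,2}(n)\le\frac C{n^2}\sum_{\bi}a(\bi)^2=O(\log n).
\]
By \eqref{eq:rank}, $n^2V(n)=Q/12+O(n\epsilon_n)$. This gives \eqref{eq:c1} and \eqref{eq:c2}, hence $n^2\sigma_n^2/Q\to1/12$, and hence \eqref{eq:c3}. Again by \eqref{eq:rank}, the two expressions in \eqref{eq:homo} equal
\[
\frac{12}n\sum_tg(X_t)^2+o(1)\qquad\text{and}\qquad12\Big\{\frac1n\sum_tg(X_t)\Big\}^2+o(1).
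\]
By Chebyshev's inequality they tend in probability to $1$ and $0$. \qed

\end{document}
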